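\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}{Example}[section]
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\X{\mathbb X}
\def\E{\mathbb E}
\def\p{\mathbb P}
\def\S{\mathcal S}
\def\G{\mathcal G}
\def\Y{\mathcal Y}
\def\N{\mathcal N}
\def\d{\mathrm d}
\def\dd{\mathbf d}
\def\La{\Lambda}
\def\veps{\varepsilon}
\def\lp{\lambda_\perp}
\def\MG{\mathcal M_\Gamma}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Necessary and sufficient conditions for contraction and ergodicity of regime-switching diffusions in Wasserstein distances}
\author{Claude}
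\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when a regime-switching diffusion with smooth coefficients and a Lyapunov function contracts exponentially fast in a Wasserstein distance with H\"older cost. This happens if and only if some point is accessible from everywhere and a transverse Lyapunov exponent is negative. The exponent is that of the linearized flow modulo the directions reached by the Brownian motion and by the switching. The switching may be state-dependent with countably many states, and no ellipticity, bracket or contraction hypothesis is made. When the drift of one environment has an accessible asymptotically stable equilibrium, the same condition is necessary and sufficient for exponential ergodicity. We also characterize convergence in total variation.
\end{abstract}

\section{Introduction}

A regime-switching diffusion is a diffusion whose coefficients are selected by a jump process, called the environment; see \cite{YZ} for the general theory. When the noise is degenerate, its law need not converge in total variation, and Wasserstein distances are the natural substitute. The basic problem is to decide which combinations of environments and switching rates give exponential convergence.

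Two kinds of sufficient conditions are known. The first asks that the environments contract on average. Criteria of this kind were given by Bena\"im, Le Borgne, Malrieu and Zitt \cite{BLMZ1}, Cloez and Hairer \cite{CH}, Shao \cite{Sh}, and Tong and Majda \cite{TM}. Shao treated unbounded costs and countably many environments; for state-dependent switching in an infinite state space he obtained moment bounds but not convergence. The second kind asks that the noise reach every direction, and then convergence holds in total variation. See \cite{BH,BLMZ2} for switched flows, and Cheng \cite{Ch} for degenerate diffusions with countably many environments. Neither kind of condition is necessary. The aim of this paper is to find one that is both necessary and sufficient.

Let $\S$ be a finite or countable set and $\X=\R^d\times\S$. We study the Markov process $Z_t=(X_t,\La_t)$ on $\X$, with semigroup $P_t$, given by
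\begin{equation}\label{sde}
\d X_t=b(X_t,\La_t)\,\d t+\sigma(X_t,\La_t)\,\d B_t .
\end{equation}
Here $B$ is an $r$-dimensional Brownian motion, and $\La_t$ jumps from $i$ to $j\ne i$ at rate $q_{ij}(X_t)$. Put $q_i=\sum_{j\neq i}q_{ij}$. The following assumptions are in force in the whole paper.
\begin{itemize}
\item[(A1)] $b$ and $\sigma$ are $C^\infty$ in $x$, and each of their derivatives of order at least one is bounded on $\X$.
\item[(A2)] The matrix $(q_{ij}(x))$ is irreducible for each $x$. There is $\bar K$ such that $q_i(x)\le\bar K$ and $\sum_{j\ne i}|q_{ij}(x)-q_{ij}(y)|\le \bar K|x-y|$ for all $x,y,i$.
\item[(A3)] There are a continuous $V:\X\to[1,\infty)$ with compact sublevel sets and constants $C_V,c_V>0$ such that $P_tV\le C_V(e^{-c_Vt}V+1)$ for all $t\ge 0$.
\end{itemize}
Assumption (A3) only controls the return from infinity, like the moment assumptions in \cite{Sh}. The cases $\sigma=0$ and $|\S|=1$ are allowed.

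The coefficients $b,\sigma$ determine a set $\Gamma$ of points accessible from everywhere, and a bundle $E$ over $\Gamma$ of directions reached by the noise. For analytic coefficients, $E$ is spanned by H\"ormander's brackets, formed across all environments. Let $\lp$ be the top Lyapunov exponent of the linearized flow on $\R^d/E$. Our main result, Theorem \ref{main}, is the equivalence
\[
\text{exponential contraction in a Wasserstein distance}\iff \Gamma\neq\emptyset\ \text{ and }\ \lp<0 .
\]
Hypoellipticity is the extreme case $E=\R^d$. Pathwise contraction on average is the other extreme, where the exponent is already negative before passing to the quotient. To our knowledge the equivalence is new even without switching. Theorem \ref{tv} shows that convergence in total variation holds exactly when $\Gamma\ne\emptyset$ and $E=\R^d$. Theorem \ref{stable} shows that, if one environment is stable, $\lp<0$ is also necessary for exponential ergodicity in the sense of \cite{Sh}. Unlike \cite{CH,Sh}, we need smooth coefficients, and our constants are not explicit.

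The proof of sufficiency builds on several known ideas. That the noise only has to control the unstable directions is the principle behind the work of Hairer and Mattingly \cite{HM08}. Finite-dimensional shifts of the noise are used to cancel a displacement in \cite{KNS,LL}, where the derivative with respect to the noise has dense range. The passage from negative exponents to a spectral gap on H\"older functions goes back to Le Page \cite{LP}; see \cite{BM} for general random maps and \cite{Le} for the stable foliation in negative curvature. Closest in spirit is Theorem A of Deroin and Kleptsyn \cite{DK}. It states that, for Brownian motion along a transversely conformal foliation, one harmonic measure with negative exponent forces unique ergodicity on a minimal set. Exponents transverse to a given invariant set also govern extinction \cite{BS}. In our setting neither a foliation nor an invariant manifold is given, and for necessity we have to exclude every coupling, Markovian or not.

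Section 2 defines $\Gamma$, $E$ and $\lp$. Section 3 states the main theorem and proves sufficiency. Section 4 proves necessity and treats total variation. Section 5 deals with a stable environment and contains two examples.

\section{Preliminaries}

We equip $\X$ with the metric
\[
\dd((x,i),(y,j))=\mathbf 1_{i\ne j}+\mathbf 1_{i=j}\,(1\wedge|x-y|).
\]
For a cost function $c$, let $W_c(\mu,\nu)$ be the infimum of $\int c\,\d\pi$ over the couplings $\pi$ of $\mu$ and $\nu$. For $0<\alpha\le1$ the cost $\dd^\alpha$ is a metric, so $W_{\dd^\alpha}(\mu,\nu)$ is the supremum of $\mu(f)-\nu(f)$ over all $f$ that are $1$-Lipschitz for $\dd^\alpha$. The letters $C,c$ denote positive constants that may change from line to line. Invariant measures are always probability measures.

Let $F^i_1,\dots,F^i_r$ be the columns of $\sigma(\cdot,i)$, and let $F^i_0=b(\cdot,i)-\frac12\sum_a DF^i_aF^i_a$ be the Stratonovich drift. A \emph{control} is a piecewise constant map $s\mapsto(i_s,u_s)\in\S\times\R^r$ on some interval $[0,t]$. Its flow $g_s$ is the flow of the \emph{control field} $F_0^{i_s}+\sum_a u^a_sF_a^{i_s}$. The maps $g_t$ form a semigroup $\G$ of diffeomorphisms of $\R^d$. Let $J_t$ be the derivative of $X_t$ with respect to $X_0$, with the paths of $B$ and $\La$ held fixed. We shall use three standard facts.

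\smallskip\noindent(F1) For a deterministic switching path, \eqref{sde} generates a flow of smooth diffeomorphisms, which depends smoothly on parameters. The control flows obtained by piecewise linear interpolation of $B$ converge to it in probability, locally uniformly in time and space, together with their derivatives \cite[Chapters 4 and 5]{Ku}. In a fixed environment, $(g_t(x),Dg_t(x))$ lies in the support of the law of $(X_t,J_t)$ for every control that stays in this environment \cite{SV}. The last two statements reduce to the case of bounded coefficients by localization.

\smallskip\noindent(F2) Suppose that $\La$ visits $i_0,\dots,i_n$ during $[0,T]$, with jump times $\tau_1<\dots<\tau_n$. The law of $(B,\La)$ on $[0,T]$ has the density
\begin{equation}\label{dens}
\prod_{l=1}^nq_{i_{l-1}i_l}(X_{\tau_l})\,\exp\Big(-\int_0^Tq_{\La_s}(X_s)\,\d s\Big)
\end{equation}
with respect to the product of Wiener measure, counting measure and $\d\tau_1\cdots\d\tau_n$. So a property that holds almost surely for every deterministic switching path holds almost surely for the process.

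\smallskip\noindent(F3) Let $z=(x,i)$, and let $\tilde X$ solve \eqref{sde} from $x+\xi$ with the same $B$ and $\La$ as $X$. By (A1) and Gronwall's lemma,
\begin{equation}\label{mom}
\E_z\sup_{s\le t}\|J_s^{\pm1}\|^2\le Ce^{Ct},\qquad
\E_z|\tilde X_t-X_t|^2+\E_z|\tilde X_t-X_t-J_t\xi|\le Ce^{Ct}|\xi|^2 .
\end{equation}
Two copies of the process can be driven by the same $B$ so that their environments separate at a rate at most $\bar K|\tilde X_s-X_s|$. Hence the laws of $(B,\La)$ on $[0,t]$ satisfy
\begin{equation}\label{pathtv}
\big\|\mathrm{Law}_{(x,i)}(B,\La)-\mathrm{Law}_{(x+\xi,i)}(B,\La)\big\|_{\rm TV}\le Ce^{Ct}|\xi| .
\end{equation}
In particular $(Z_t,J_t)$ is Feller, and
\begin{equation}\label{lip}
W_\dd(\delta_zP_t,\delta_{z'}P_t)\le Ce^{Ct}\,\dd(z,z').
\end{equation}

\smallskip
We call $F^i_a$ $(a\ge1)$ and $F_0^i-F_0^j$ the \emph{noise fields}, and denote their linear span by $\Y$. Write $g^*Y(x)=Dg(x)^{-1}Y(gx)$, and define
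\[
\Gamma=\bigcap_{x\in\R^d}\overline{\G x},\qquad E(x)=\spn\{g^*Y(x):\ g\in\G,\ Y\in\Y\}.
\]
Neither object depends on the switching rates. The second is a forward-time version of the distribution in Sussmann's orbit theorem \cite{Su}. Let $\mathcal I$ be the smallest linear space of vector fields that contains $\Y$ and is stable under brackets with all $F^i_a$, $a\ge0$.

\begin{lem}\label{geom}
\emph{(a)} $\mathcal I(x)\subset E(x)$ for all $x$, with equality if $b$ and $\sigma$ are real analytic.

\emph{(b)} Let $\Gamma\neq\emptyset$. Then $\overline{\G x}=\Gamma$ for all $x\in\Gamma$. On $\Gamma$ the space $E(x)$ has a constant dimension $k$, depends continuously on $x$, and satisfies $Dg(x)E(x)=E(gx)$ for $g\in\G$.
\end{lem}

\begin{proof}
Since $\G$ is a semigroup, $Dg(x)^{-1}E(gx)\subset E(x)$. So the smooth vector fields with values in $E$ are stable under every $g^*$. Differentiating $g_s^*Y$ at $s=0+$ shows that they are stable under brackets with control fields. This gives $\mathcal I(x)\subset E(x)$. In the analytic case, let $g=e^{s_nG_n}\cdots e^{s_1G_1}$ with control fields $G_l$, and let $Y\in\Y$. Then $g^*Y(x)$ is analytic in $(s_1,\dots,s_n)\in\R^n$, and its Taylor coefficients at $0$ lie in $\mathcal I(x)$. This proves (a).

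The set $\Gamma$ is closed and $\G$-invariant, so $\overline{\G x}\subset\Gamma\subset\overline{\G x}$ for $x\in\Gamma$. The function $\dim E$ is lower semicontinuous. Given $x,y\in\Gamma$, take $gx$ close to $y$; then $\dim E(x)\ge\dim E(gx)\ge\dim E(y)$. Thus the dimension is constant on $\Gamma$, and the remaining claims follow.
\end{proof}

Let $\MG$ be the set of invariant measures carried by $\Gamma\times\S$.

\begin{lem}\label{supp}
\emph{(a)} Almost surely $X_t\in\overline{\G X_0}$ for all $t$. If $X_0\in\Gamma$, then also $J_tE(X_0)=E(X_t)$.

\emph{(b)} Let $z=(x,i)$, $g\in\G$, $j\in\S$, and let $O$ be a neighborhood of $(gx,Dg(x))$. Then $\p_z((X_t,J_t)\in O,\ \La_t=j)>0$ for some $t$.

\emph{(c)} The support of every invariant measure contains $\Gamma\times\S$. If $\Gamma\ne\emptyset$, then $\MG\neq\emptyset$. If there is only one invariant measure, then $\Gamma\ne\emptyset$.
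\end{lem}

\begin{proof}
Part (a) follows from (F1), (F2) and Lemma \ref{geom}. For (b), say that one state of $(Z,J)$ leads to another if every neighborhood of the second is charged at some time. This relation is transitive by the Feller property. A control that stays in one environment can be followed, by (F1) and (F2). Moreover $(x,i,J)$ leads to $(x,j,J)$. Indeed, irreducibility gives a chain from $i$ to $j$ whose rates are positive near $x$, and by (F2) this chain is run through in any short time with positive probability. This proves (b), which gives the first claim of (c). By (a), (A3) and the Krylov--Bogolyubov argument, every set $\overline{\G x}\times\S$ carries an invariant measure. This gives the other two claims.
\end{proof}

For $y\in\Gamma$ let $\Pi(y)$ be the orthogonal projection onto $E(y)^\perp$. For $X_0\in\Gamma$ put $J_t^\perp=\Pi(X_t)J_t$. By Lemma \ref{supp}(a) we have $J_t^\perp=J^\perp_t\Pi(X_0)$, so $J^\perp$ is a multiplicative cocycle.

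\begin{defn}
The \emph{transverse exponent} of $\nu\in\MG$ is
\[
\lp(\nu)=\lim_{t\to\infty}\frac1t\E_\nu\log\|J^\perp_t\|=\inf_{t>0}\frac1t\E_\nu\log\|J^\perp_t\|\in[-\infty,\infty).
\]
\end{defn}

If $k=d$, then $\lp=-\infty$. If $\nu$ is ergodic, Kingman's theorem gives $t^{-1}\log\|J_t^\perp\|\to\lp(\nu)$ almost surely. If $\lp(\nu)<0$, the second formula shows that some ergodic component of $\nu$ also has a negative exponent.

\section{Contraction in Wasserstein distance}

\begin{thm}\label{main}
Under (A1)--(A3) the following statements are equivalent.
\begin{itemize}
\item[(a)] There are $\alpha\in(0,1]$, $c>0$ and a locally bounded function $C(z,z')$ such that
\begin{equation}\label{contr}
W_{\dd^\alpha}(\delta_zP_t,\delta_{z'}P_t)\le C(z,z')\,e^{-ct}\,\dd^\alpha(z,z'),\qquad z,z'\in\X,\ t\ge0 .
\end{equation}
\item[(b)] $\Gamma\neq\emptyset$, and $\lp(\nu)<0$ for some $\nu\in\MG$.
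\item[(c)] Inequality \eqref{contr} holds for some $\alpha\in(0,1]$ and $c>0$ with $C(z,z')=C\sqrt{V(z)+V(z')}$.
\end{itemize}
In this case $\nu$ is the only invariant measure, and
\begin{equation}\label{erg}
W_{\dd}(\delta_zP_t,\nu)\le C\sqrt{V(z)}\,e^{-ct}.
\end{equation}
\end{thm}

\begin{rem}\label{unb}
The unbounded cost of \cite{Sh} is $\tilde\rho=\sqrt{\mathbf 1_{i\ne j}+\rho(|x-y|)}$, where $\rho$ is increasing and concave with $\rho(0)=0$. Suppose that $\rho'(0)<\infty$ and $\rho(|x|)\le CV(x,i)$. Then $c\,\dd\le\tilde\rho\le C\sqrt{\dd\cdot(V(z)+V(z'))}$. By the Cauchy--Schwarz inequality, \eqref{erg} gives $W_{\tilde\rho}(\delta_zP_t,\nu)\le CV(z)e^{-ct/2}$.
\end{rem}

Clearly (c) implies (a). In this section we prove that (b) implies (c). We first show that the noise eventually acts in all directions of $E$, and then use it to cancel the part of a displacement that lies in $E$.

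For a vector field $Y$ write $\widehat Y(s)=J_s^{-1}Y(X_s)$. Let $H_t$ be the span of the vectors
\[
\widehat{F_a^{\La_s}}(s)\quad(a\ge1),\qquad \widehat{F_0^{\La_s}}(s)-\widehat{F_0^{\La_{s-}}}(s),\qquad 0<s\le t,
\]
and let $H_\infty=\bigcup_tH_t$. With $\vartheta_s$ the time shift, $H_{s+t}=H_s+J_s^{-1}(H_t\circ\vartheta_s)$. If $X_0\in\Gamma$, then $H_t\subset E(X_0)$ by Lemma \ref{supp}(a).

\begin{lem}\label{full}
If $\nu\in\MG$, then $\p_\nu(H_t=E(X_0))\to1$ as $t\to\infty$.
\end{lem}

\begin{proof}
Let $z=(x,i)\in\Gamma\times\S$, and let $H$ be a proper subspace of $E(x)$. We claim that $\p_z(H_\infty\not\subset H)>0$. Choose $g\in\G$ and a noise field $Y$ with $g^*Y(x)\notin H$. If $Y=F_a^j$, the claim follows from Lemma \ref{supp}(b). If $Y=F_0^{j'}-F_0^j$, write $Y$ as a telescoping sum along a chain whose rates are positive at $gx$. This reduces the claim to the case $q_{jj'}(gx)>0$. With positive probability $(X,J)$ comes close to $(gx,Dg(x))$ in environment $j$, and $\La$ jumps to $j'$ while it is still close. The claim follows.

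By the claim and the Markov property, if $\dim H_t=m<k$ with positive probability, then $\dim H_{t'}>m$ with positive probability for some $t'$. Hence $h(z):=\p_z(\dim H_\infty=k)$ is positive on $\Gamma\times\S$. Now $\p_\nu(\dim H_\infty=k\mid\mathcal F_n)\ge h(Z_n)$. The stationary positive sequence $h(Z_n)$ almost surely does not tend to $0$. L\'evy's zero--one law gives $\dim H_\infty=k$ almost surely.
\end{proof}

Fix $T>0$. We now represent $P_T$ by maps that depend smoothly on finitely many random parameters. The solution of \eqref{sde} need not be differentiable in the jump times, so we rescale each sojourn to length one.

Fix an integer $\bar p$ and an orthonormal basis $(e_p)$ of $L^2[0,1]$ made of smooth functions. For a word $\mathbf i=(i_0,\dots,i_n)$ with distinct consecutive letters, let $\Theta_{\mathbf i}$ be the set of all $\theta=(s,\eta)$ with
\[
s_0,\dots,s_n>0,\qquad s_0+\dots+s_n=T,\qquad \eta=(\eta^{l,a}_p)\in\R^{(n+1)r\bar p}.
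\]
We regard it as an open subset of a Euclidean space, with $\d\theta=\d s_0\cdots\d s_{n-1}\,\d\eta$. Let $w=(w^0,\dots,w^n)$ be independent $r$-dimensional Brownian motions on $[0,1]$, with law $\d w$. Starting from $x$, solve successively for $l=0,\dots,n$ the equations
\[
\d Y_u=s_lF_0^{i_l}(Y_u)\,\d u+\sqrt{s_l}\sum_aF_a^{i_l}(Y_u)\circ\d\tilde w_u^{l,a},\qquad
\tilde w^{l,a}_u=w^{l,a}_u+\sum_{p\le\bar p}\eta_p^{l,a}\int_0^ue_p ,
\]
for $0\le u\le1$. Call the final point $\Phi(x,\theta,w)$. Stretching the $l$-th piece to length $s_l$ and concatenating gives paths $(X,B,\La)$ on $[0,T]$ that satisfy \eqref{sde}. Let $L(x,\theta,w)$ be the product of three factors: the expression \eqref{dens}, the standard Gaussian density of $\eta$, and
\[
\exp\Big(-\sum_{l,a,p}\eta_p^{l,a}\int_0^1e_p\,\d w^{l,a}-\tfrac12|\eta|^2\Big).
\]
For almost every $w$, the map $\Phi$ is smooth and $L$ is locally Lipschitz in $(x,\theta)$.

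Consider the measure $L(x,\theta,w)\,\d\theta\,\d w$, summed over the words with $i_0=i$. By the Cameron--Martin theorem and (F2), it is a probability measure under which $(B,\La)$ has the same law as under $\p_{(x,i)}$. Given $(B,\La)$, the variable $\eta$ is standard Gaussian. We therefore denote this measure by $\p_{(x,i)}$ too. Under it, $\Phi=X_T$ and $\partial_x\Phi=J_T$. Since $(\mathbf i,\theta,w)$ is a function of $(B,\La,\eta)$, \eqref{pathtv} gives
\begin{equation}\label{Ltv}
\|L(x+\xi,\cdot)-L(x,\cdot)\|_{L^1}\le Ce^{CT}|\xi| .
\end{equation}

\begin{lem}\label{range}
Almost surely $\Ran\partial_\theta\Phi\subset J_TH_T$. For any initial law, the probability of equality tends to $1$ as $\bar p\to\infty$.
\end{lem}

\begin{proof}
Consider the $l$-th sojourn $I=[\tau_l,\tau_{l+1}]$, where $\tau_0=0$ and $\tau_{n+1}=T$, and drop the index $i_l$. Variation of constants gives
\[
J_T^{-1}\partial_{\eta_p^{l,a}}\Phi=\frac1{\sqrt{s_l}}\int_I\widehat F_a(t)\,e_p\Big(\frac{t-\tau_l}{s_l}\Big)\d t,\qquad
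v_l:=J_T^{-1}\partial_{s_l}\Phi=\frac1{s_l}\int_I\Big(\widehat F_0\,\d t+\frac12\sum_a\widehat F_a\circ\d B^a\Big).
\]
In the second formula the $s_l$ are varied freely. Let $H^l$ be the span of the $\widehat F_a(t)$ with $t\in I$ and $a\ge1$. The vectors in the first formula lie in $H^l$, and they span it once $\bar p$ exceeds a finite number determined by the path.

On $I$ we have, for every smooth vector field $Y$,
\begin{equation}\label{hat}
\d\widehat Y=\widehat{[F_0,Y]}\,\d t+\sum_a\widehat{[F_a,Y]}\circ\d B^a .
\end{equation}
Stratonovich integrals and covariations are almost sure limits of Riemann sums along a subsequence. So if a semimartingale takes its values in the random subspace $H^l$, then so do its integrals against $B$ and its covariations with $B$. Apply this to $\widehat F_a$. Its covariations show that $\widehat{[F_{a'},F_a]}\in H^l$ on $I$ for $a,a'\ge1$. Then \eqref{hat} with $Y=F_a$ shows that $\widehat{[F_0,F_a]}\in H^l$. Finally \eqref{hat} with $Y=F_0$ shows that $\widehat F_0$ is constant on $I$ modulo $H^l$. Thus $v_l\equiv\widehat F_0(\tau_l)\equiv\widehat F_0(\tau_{l+1})$ modulo $H^l$.

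The variations of $s$ that preserve $\sum s_l$ produce the span of the differences
\[
v_l-v_{l-1}\equiv\widehat{F_0^{i_l}}(\tau_l)-\widehat{F_0^{i_{l-1}}}(\tau_l)\pmod{H^{l-1}+H^l}.
\]
Together with the spaces $H^l$, these differences span $H_T$.
\end{proof}

The next proposition gives a coupling under which small displacements grow at a rate close to $\lp$. It will also be used in Section 5, for a lower bound.

\begin{prop}\label{coup}
Let $\nu\in\MG$ be ergodic and let $\lambda>\lp(\nu)$. There are constants $T,C,\veps_0>0$ and, measurably in $(z,z')\in\X^2$, a joint law of $(Z_T,J_T,M,Z_T')$, where $M$ is a $d\times d$ matrix, with the following properties.
\begin{itemize}
\item[(i)] $(Z_T,J_T)$ has its law under $\p_z$, and $Z'_T$ has law $\delta_{z'}P_T$. The law of $(Z_T,J_T,M)$ does not depend on $z'$.
\item[(ii)] If $z\in\Gamma\times\S$, then $\Pi(X_T)M=J_T^\perp$.
\item[(iii)] If $z=(x,i)$ and $z'=(x+\xi,i)$, then with probability at least $1-C|\xi|^{1/2}$,
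\[
\La'_T=\La_T\quad\text{and}\quad|X'_T-X_T-M\xi|\le|\xi|^{3/2}.
\]
\item[(iv)] Put $m=\|M\|+\veps_0$. Then $\E_\nu\log m<\lambda T$, and $z\mapsto\E_zm^a$ is bounded and continuous on $\X$ for each $a\in(0,1]$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Choice of $T$.} Fix $\lambda'\in(\lp(\nu),\lambda)$. Let $M^*$ be $J_T$ followed by the orthogonal projection onto $(J_TH_T)^\perp$. Then $\|M^*\|\le\|J_T\|$, and $\p_\nu(M^*=J_T^\perp)\to1$ as $T\to\infty$ by Lemma \ref{full}. Hence $T^{-1}\log(\|M^*\|+e^{\lambda'T})\to\lambda'$ in probability. These variables are uniformly integrable by \eqref{mom}. We can therefore fix $T$ such that $\E_\nu\log(\|M^*\|+\veps_0)<\lambda T$, where $\veps_0=e^{\lambda'T}$. This inequality persists for every $M$ close enough to $M^*$ in $L^1(\p_\nu)$.

\emph{Choice of $M$.} Let $A^*=-(\partial_\theta\Phi)^+J_T$, where $^+$ denotes the Moore--Penrose inverse. Then $J_T+\partial_\theta\Phi A^*$ is $J_T$ followed by the projection onto $(\Ran\partial_\theta\Phi)^\perp$. By Lemma \ref{range} it is close to $M^*$ in $L^1(\p_\nu)$ if $\bar p$ is large. Fix such a $\bar p$.

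Call a \emph{box} a union, over finitely many words, of sets $O_{\mathbf i}\times\Omega_{\mathbf i}$ of the following kind. The set $O_{\mathbf i}$ is open and relatively compact in $\R^d\times\Theta_{\mathbf i}$. On a fixed neighborhood of $\overline{O_{\mathbf i}}$, the $C^2$ norm of $\Phi$ and the supremum and Lipschitz constant of $L$ are bounded uniformly in $w\in\Omega_{\mathbf i}$. There are boxes with $\p_\nu$-probability arbitrarily close to $1$.

Since $\|\partial_\theta\Phi A^*\|\le\|J_T\|$, we make only a small $L^1$ error if we replace $A^*$ by $0$ outside a large box and where $\|A^*\|$ is large. We then approximate it in $L^1(\p_\nu)$ by a finite sum $A$ of terms $\psi(x,\theta)\mathbf 1_{\Omega'}(w)$, with matrix-valued $\psi\in C_c^\infty(O_{\mathbf i})$ and $\Omega'\subset\Omega_{\mathbf i}$. Put
\[
M=J_T+\partial_\theta\Phi\,A .
\]
As $\partial_\theta\Phi$ is bounded on the box, we can arrange that $\E_\nu\log m<\lambda T$. Also $\|M\|\le\|J_T\|+C$, and $M$ is continuous in $x$. With \eqref{mom} and \eqref{Ltv} this gives (iv). If $x\in\Gamma$, then $\Ran\partial_\theta\Phi\subset J_TE(x)=E(X_T)$, which gives (ii).

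\emph{The coupling.} Let $z'=(x+\xi,i)$ with $|\xi|\le\xi_0$, where $\xi_0$ is a small constant. The map $\theta\mapsto\theta'=\theta+A(x,\theta,w)\xi$ is a compactly supported, $C^1$-small perturbation of the identity. It is therefore a diffeomorphism of $\Theta_{\mathbf i}$. Put $X''=\Phi(x+\xi,\theta',w)$ and $Z''=(X'',i_n)$. Under the density
\[
L(x+\xi,\theta',w)\det(\partial\theta'/\partial\theta),
\]
the variable $Z''$ has law $\delta_{z'}P_T$. This density equals $L(x+\xi,\theta,w)$ outside the box, and differs from it by $O(|\xi|)$ on the box. By \eqref{Ltv}, the law of $Z''$ under $\p_z$ is thus within $C|\xi|$ of $\delta_{z'}P_T$ in total variation. A maximal coupling gives $Z'_T$ with law $\delta_{z'}P_T$ and $\p(Z_T'\neq Z'')\le C|\xi|$.

On the box, Taylor's formula gives $|X''-X_T-M\xi|\le C|\xi|^2$. Outside the box, $X''=\tilde X_T$ and $M=J_T$, so \eqref{mom} applies. Hence $\E_z|X''-X_T-M\xi|\le C|\xi|^2$, and Markov's inequality gives (iii). For all other pairs $(z,z')$ take $Z_T'$ independent of the rest. For $|\xi|>\xi_0$, statement (iii) is empty once $C$ is large.
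\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, (b)$\Rightarrow$(c)]
We may assume that $\nu$ is ergodic. Apply Proposition \ref{coup} with $\lambda=0$, and write $P=P_T$. As $a\downarrow0$, the function $a^{-1}\log\E_zm^a$ decreases to $\E_z\log m$. So we can fix $a\in(0,1/2)$ and $\veps>0$ such that the bounded continuous function $\beta(z)=\log\E_zm^a+\veps$ satisfies $\nu(\beta)<0$. Put $D=\dd^a$. By (iii),
\[
\E D(Z_T,Z_T')\le|\xi|^a\,\E_zm^a+|\xi|^{3a/2}+C|\xi|^{1/2}.
\]
Hence there are $\delta\in(0,1)$ and $C_0\ge1$ such that
\[
\E D(Z_T,Z'_T)\le e^{\beta(z)}D(z,z')\ \text{ if }D(z,z')\le\delta,\qquad
\E D(Z_T,Z'_T)\le C_0D(z,z')\ \text{ for all }z,z'.
\]
Iterate the coupling, and write $(Z_n,Z'_n)$ for the state after $n$ steps. Each coordinate is a Markov chain with kernel $P$. Put
\[
D_n=D(Z_n,Z'_n),\qquad S_n=\sum_{l<n}\beta(Z_l),\qquad\tau=\inf\{n:D_n>\delta\}.
\]
Then $\E D_n\le C_0^nD_0$, and $D_{n\wedge\tau}e^{-S_{n\wedge\tau}}$ is a supermartingale.

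\smallskip
\emph{Step 1: for every $p\ge1$, $\nu$ is the only invariant measure of $P^p$.}
By the ergodic decomposition theorem there is $z_*\in\Gamma\times\S$ with the following properties. For each $p$, the empirical measures of $(Z_{pn})_n$ converge $\p_{z_*}$-almost surely to a $P^p$-ergodic measure $\nu_p$; and $\nu_1(\beta)<0$. Thus $S_n\to-\infty$ almost surely under $\p_{z_*}$. Choose $R$ with $\p_{z_*}(\sup_nS_n\le R)\ge3/4$, and put
\[
U=\{z':D(z_*,z')<\delta e^{-R}/4\}.
\]
Start the coupling at $(z_*,z')$ with $z'\in U$. By the maximal inequality, the supermartingale stays below $\delta e^{-R}$ with probability at least $3/4$. When both events occur, $\tau=\infty$ and $D_n\le\delta e^{S_n-R}$. Therefore
\begin{equation}\label{asym}
\p(D_n\to0)\ge1/2\qquad\text{when }Z_0=z_*,\ Z_0'\in U .
\end{equation}
In particular, any $P^p$-ergodic measure that charges $U$ equals $\nu_p$.

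Let $\mu$ be any $P^p$-ergodic measure. For $0<s<pT$, the kernel $P_s$ acts on the $P^p$-invariant measures as an affine bijection, with inverse $P_{pT-s}$. So $\mu P_s$ is also $P^p$-ergodic. The average of $\mu P_s$ over $s\in(0,pT)$ is invariant for the semigroup, and so it charges $U$ by Lemma \ref{supp}(c). Since $s\mapsto\mu P_s(U)$ is lower semicontinuous, $\mu P_s=\nu_p$ for all $s$ in some interval. Hence $\nu_pP_h=\nu_p$ for small $h$, and then for all $h$. It follows that $\mu=\mu P_sP_{pT-s}=\nu_p$, which proves the claim.

By (A3) and the Feller property, we deduce that for every continuous $f$ with $|f|\le C\sqrt V$,
\begin{equation}\label{ces}
\frac1n\sum_{l<n}P^{pl}f\to\nu(f)\quad\text{locally uniformly on }\X .
\end{equation}

\emph{Step 2: an exponential moment of $S_n$.}
Choose $n_0$ with $P^{n_0}V\le V/2+C_V$. Put $c_1=-\nu(\beta)/2$, $c_2=c_1/C_V$ and $V_1=c_2\sum_{l<n_0}P^lV$. Then $PV_1\le V_1-c_2V/2+c_1$. Since $\beta$ is bounded and $V$ has compact sublevel sets, \eqref{ces} gives an $n_1$ such that
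\[
\bar\beta:=\frac1{n_1}\sum_{l<n_1}P^l\beta\le-c_1+c_2V/4\quad\text{on }\X .
\]
We can write $\beta-\bar\beta=h-Ph$ with $h$ bounded and nonnegative. The function $V_2=h+V_1$ satisfies $0\le V_2\le CV$ and $\beta+PV_2\le V_2-c_2V/4$. So for a small $\gamma>0$ and some $\varrho\in(0,1)$,
\[
e^{\gamma\beta}P(1+\gamma V_2)\le1+\gamma V_2-\gamma c_2V/4+C\gamma^2V\le\varrho\,(1+\gamma V_2).
\]
Iterating this inequality gives $\E_ze^{\gamma S_n}\le C\varrho^nV(z)$.

\smallskip
\emph{Step 3: contraction at small distances.}
Fix $\kappa>0$ with $2\kappa+2\kappa/\gamma\le1$ and $C_0^{2\kappa}<e^{c_VT}$. Put $v=V(z)+V(z')$ and $\tilde D(z,z')=D(z,z')^\kappa\sqrt v$. By H\"older's inequality and Step 2,
\[
\E[D_N^{2\kappa};\tau\ge N]\le\big(\E[D_Ne^{-S_N};\tau\ge N]\big)^{2\kappa}\big(\E e^{\gamma S_N}\big)^{2\kappa/\gamma}\le D_0^{2\kappa}(C\varrho^Nv)^{2\kappa/\gamma}.
\]
Also $\p(\tau<N)\le NC_0^ND_0/\delta$, which is $o(D_0^{2\kappa})$ as $D_0\to0$. So there is $\delta_N>0$ such that, for $D_0\le\delta_N$,
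\[
\E D_N^{2\kappa}\le D_0^{2\kappa}\min\big\{C_0^{2\kappa N},\ C\varrho^{2\kappa N/\gamma}v\big\},
\]
with $C$ independent of $N$. By (A3), $\E[V(Z_N)+V(Z_N')]\le C_Ve^{-c_VNT}v+2C_V$. We apply the Cauchy--Schwarz inequality, and pair the two terms of this bound with the two entries of the minimum. This gives
\begin{equation}\label{small}
\E\tilde D(Z_N,Z_N')\le C\Big[\big(C_0^{2\kappa}e^{-c_VT}\big)^{N/2}+\varrho^{\kappa N/\gamma}\Big]\tilde D(z,z')\le\tfrac14\tilde D(z,z')\quad\text{if }D_0\le\delta_N,
\end{equation}
provided $N$ is large. Fix such an $N$, with $C_Ve^{-c_VNT}\le1/32$ as well.

\smallskip
\emph{Step 4: the spectral gap.}
For a complex function $f$ on $\X$ put
\[
|f|_0=\sup\frac{|f|}{V},\quad |f|_1=\sup\frac{|f|}{\sqrt V},\quad [f]=\sup_{z\neq z'}\frac{|f(z)-f(z')|}{\tilde D(z,z')},\quad\|f\|=\max\{[f],\,2\delta_N^{-\kappa}|f|_1\}.
\]
Let $\mathcal B$ be the Banach space of all $f$ with $\|f\|<\infty$ and $\nu(f)=0$. By \eqref{lip}, (A3) and the Cauchy--Schwarz inequality, $P_t$ is bounded on $\mathcal B$, uniformly for $t\le NT$. It is also bounded for $|\cdot|_0$. The unit ball of $\mathcal B$ is totally bounded for $|\cdot|_0$, by the Arzel\`a--Ascoli theorem.

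Treat the pairs with $D\le\delta_N$ by \eqref{small}, and the other pairs by the triangle inequality. This gives
\[
\|P^Nf\|\le\max\{\tfrac14[f],\ 2\delta_N^{-\kappa}|P^Nf|_1\}.
\]
Where $V\ge32C_V$, we have $P^N\sqrt V\le\frac14\sqrt V$ by (A3). Elsewhere, $P^N(\sqrt V\mathbf 1_{V>R})\le R^{-1/2}P^NV\le\frac14$ if $R$ is large. Thus $|P^Nf|_1\le\frac14|f|_1+R|f|_0$, and so
\[
\|P^Nf\|\le\tfrac14\|f\|+C|f|_0 .
\]
Hennion's theorem \cite{He} states that an operator which is bounded for both norms and satisfies this inequality, on a space whose unit ball is totally bounded for $|\cdot|_0$, has essential spectral radius at most $1/4$. So the spectral radius of $P^N$ on $\mathcal B$ is less than $1$, unless $P^Nf=\zeta f$ for some $f\in\mathcal B\setminus\{0\}$ and $|\zeta|\ge1$.

Suppose that such an $f$ exists. Then $|f|\le P^{Nl}|f|$ for all $l$, so $|f|\le\nu(|f|)$ everywhere by \eqref{ces}. Hence $|f|$ is a positive constant on $\Gamma\times\S$, the support of $\nu$. It follows that $|\zeta|=1$, and that $f(Z_{Nl})=\zeta^lf(Z_0)$ almost surely when $Z_0\in\Gamma\times\S$.

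Run the coupling from $z_*$ and from $z'\in U\cap(\Gamma\times\S)$. Then $|f(Z_{Nl})-f(Z'_{Nl})|=|f(z_*)-f(z')|$ for all $l$. The chain $Z_{Nl}$ returns infinitely often to the relatively compact set $U$, since $\nu(U)>0$. So \eqref{asym} forces $f(z')=f(z_*)$. At a return time $l\ge1$ we now get $\zeta^l=1$. Then $P^{Nl}f=f$, and \eqref{ces} gives $f=\nu(f)=0$, a contradiction.

We have proved that $\|P_tf\|\le Ce^{-ct}\|f\|$ on $\mathcal B$. Put $\alpha=a\kappa$. If $f$ is $1$-Lipschitz for $\dd^\alpha$, then $\|f-\nu(f)\|\le C$. Duality gives (c). Finally $\nu(V)<\infty$ by (A3), and integrating (c) over $z'$ with respect to $\nu$ gives \eqref{erg}.
\end{proof}

\section{Necessity of the criterion}

To show that no coupling can do better than $J^\perp$, we prove that the law of $X_t$ lives on countably many manifolds tangent to $E$. We then use the distance to these manifolds as a test function. Confinement to leaves is known under a finite generation condition on the brackets \cite{CCDO}. No such condition is available here.

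Suppose that $\Gamma\ne\emptyset$. A \emph{plaque} is an embedded $k$-dimensional submanifold $\N$ without boundary such that $\N\subset\Gamma$ and $T_y\N=E(y)$ for all $y\in\N$. By Lemma \ref{geom}, the maps of $\G$ send plaques to plaques.

\begin{lem}\label{plaque}
For each $x\in\Gamma$ there is a smooth family $\Psi(\cdot,\theta)\in\G$, with $\theta$ near $0$ in $\R^k$, such that $\Ran\partial_\theta\Psi(y,\theta)=E(\Psi(y,\theta))$ for all $y\in\Gamma$ near $x$. In particular, the union of all plaques is dense in $\Gamma$.
\end{lem}

\begin{proof}
We have $Dg(x)^{-1}E(gx)=E(x)$ for all $g\in\G$. So we can choose successively $g_1,\dots,g_k\in\G$ and noise fields $Y_1,\dots,Y_k$ such that the vectors $(g_l\cdots g_1)^*Y_l(x)$ are linearly independent. Each $Y_l$ is a difference $G_l-G_l'$ of two control fields. For small $\veps>0$ and $|\theta_l|<\veps$ put
\[
\Psi(\cdot,\theta)=h_kg_k\cdots h_1g_1,\qquad h_l=e^{(\veps+\theta_l)G_l}\,e^{(\veps-\theta_l)G'_l}.
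\]
Then
\[
(\partial_y\Psi)^{-1}\partial_{\theta_l}\Psi=\big(e^{(\veps-\theta_l)G_l'}g_lh_{l-1}\cdots h_1g_1\big)^*Y_l(y).
\]
These $k$ vectors lie in $E(y)$, and they are independent when $\veps$ is small and $y$ is near $x$. This proves the first claim. The map $\Psi(x,\cdot)$ parametrizes a plaque near $\theta=0$, and the images of this plaque under $\G$ are dense in $\Gamma$.
\end{proof}

\begin{lem}\label{rect}
Let $x$ lie in a plaque, and let $i\in\S$ and $t>0$. There are countably many compact sets, each contained in a plaque, whose union contains $X_t$ almost surely under $\p_{(x,i)}$.
\end{lem}

\begin{proof}
Let $\N$ be a plaque through $x$, and let $O$ be an open ball around $x$ such that $\N\cap\bar O$ is compact. Fix a deterministic control on $[0,t]$ with flow $g_s$. The process $y_s=g_s^{-1}(X_s)$ satisfies
\[
\d y_s=g_s^*\Big(F_0^{\La_s}-F_0^{i_s}-\sum_au_s^aF_a^{i_s}\Big)(y_s)\,\d s+\sum_ag_s^*F_a^{\La_s}(y_s)\circ\d B^a_s .
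\]
By the definition of $E$, all vector fields in this equation are tangent to $\N$. So $y_s$ stays in $\N$ until it leaves $O$. Hence $X_t\in g_t(\N\cap\bar O)$ almost surely on the event
\[
\{X_s\in g_s(O)\ \text{for all }s\le t\}.
\]
Let the control range over the countably many controls with rational values and rational break points. It remains to show that almost surely one of these events occurs.

By (F2) we may take the switching path to be deterministic. Let $\varphi_s$ be the stochastic flow. By (F1), almost surely it is a limit of control flows, uniformly on $[0,t]\times\bar O$. By continuous dependence for ordinary differential equations, the controls can be taken rational. Since each $\varphi_s$ is a homeomorphism, $\inf_{s\le t}\dist(\varphi_s(x),\varphi_s(\partial O))>0$. If $g$ approximates $\varphi$ to within less than this number, then $g_s$ and $\varphi_s$ have the same nonzero Brouwer degree on $O$ at the point $\varphi_s(x)$. Thus $X_s=\varphi_s(x)\in g_s(O)$ for all $s\le t$.
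\end{proof}

\begin{prop}\label{lower}
Let $x$ lie in a plaque, and let $z=(x,i)$, $v\in\R^d$, $t>0$ and $0<\alpha<1$. Then
\[
\liminf_{\veps\downarrow0}\ \veps^{-\alpha}\,W_{\dd^\alpha}(\delta_{(x+\veps v,i)}P_t,\delta_zP_t)\ge\E_z|J_t^\perp v|^\alpha .
\]
\end{prop}

\begin{proof}
Let $K$ be a finite union of the compact sets of Lemma \ref{rect}. The function $f(y,j)=f(y)=(1\wedge\dist(y,K))^\alpha$ is $1$-Lipschitz for $\dd^\alpha$. Let $\tilde X$ be as in (F3), with $\xi=\veps v$. By \eqref{pathtv},
\[
\veps^{-\alpha}\big(P_tf(x+\veps v,i)-P_tf(z)\big)=\E_z\Delta_\veps+O(\veps^{1-\alpha}),\qquad\Delta_\veps=\veps^{-\alpha}\big(f(\tilde X_t)-f(X_t)\big).
\]
The variables $\Delta_\veps$ are bounded in $L^2$ by \eqref{mom}. Almost surely, $\tilde X_t=X_t+\veps J_tv+o(\veps)$.

If $X_t\notin K$, then $f$ is Lipschitz near $X_t$, and so $\Delta_\veps\to0$. If $X_t\in K$, then near $X_t$ the set $K$ is contained in finitely many plaques through $X_t$. All of them have the same tangent space $E(X_t)$. Hence $\dist(\tilde X_t,K)\ge\veps|J_t^\perp v|-o(\veps)$. Uniform integrability and Fatou's lemma give
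\[
\liminf_{\veps\downarrow0}\E_z\Delta_\veps\ge\E_z\big[|J^\perp_tv|^\alpha;\ X_t\in K\big].
\]
Now let $K$ increase.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, (a)$\Rightarrow$(b)]
By (a), $P_tf(z)-P_tf(z')\to0$ for every bounded Lipschitz $f$. So there is only one invariant measure $\nu$. It is ergodic, and Lemma \ref{supp}(c) gives $\Gamma\ne\emptyset$ and $\nu\in\MG$.

By Jensen's inequality we may replace $(\alpha,c)$ by $(\alpha/2,c/2)$, so we assume $\alpha<1$. Apply Proposition \ref{lower} to the vectors of an orthonormal basis. This gives a locally bounded function $C(z)$ such that
\[
\E_z\|J_t^\perp\|^\alpha\le C(z)e^{-ct}
\]
whenever $z=(x,i)$ and $x$ lies in a plaque. The left side is continuous on $\Gamma\times\S$, by (F3) and the continuity of $\Pi$. Since the plaques are dense, a bound of the same form holds on all of $\Gamma\times\S$. Markov's inequality and Kingman's theorem now give $\lp(\nu)\le-c/\alpha<0$.
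\end{proof}

The same tools settle convergence in total variation. Sufficient conditions of the following type were proved in \cite{BLMZ2} for switched flows, and in \cite{Ch} when the Brownian controls alone have full rank. By Lemma \ref{geom}(a), the theorem applies as soon as the brackets formed across the environments span $\R^d$ at one point of $\Gamma$. For analytic coefficients this bracket condition is also necessary.

\begin{thm}\label{tv}
Under (A1)--(A3) the following statements are equivalent.
\begin{itemize}
\item[(a)] There is a probability measure $\nu$ such that $\|\delta_zP_t-\nu\|_{\rm TV}\to0$ for every $z$.
\item[(b)] $\Gamma\ne\emptyset$ and $k=d$.
\item[(c)] There are $\nu$ and $C,c>0$ such that $\|\delta_zP_t-\nu\|_{\rm TV}\le CV(z)e^{-ct}$ for all $z$ and $t$.
\end{itemize}
\end{thm}

\begin{proof}
Assume (a). The invariant measure is unique, so $\Gamma\neq\emptyset$. Suppose that $k<d$. By Lemma \ref{rect} there are $z$ and a Lebesgue null set $K$ such that $P_n(z,K\times\S)=1$ for all integers $n\ge1$. Thus $\nu(K\times\S)=1$. But if $X_0$ has a density, then so does $X_t$, by (F1) and (F2). Then (a) gives $\nu(K\times\S)=0$. This contradiction proves (b).

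Assume (b). Then $\lp=-\infty$, and Theorem \ref{main} applies. By Lemmas \ref{full} and \ref{range} and Fubini's theorem, we can find $T$, $\bar p$, a word $\mathbf i$, points $x_0\in\Gamma$ and $\theta_0\in\Theta_{\mathbf i}$, and a set $\Omega'$ of positive Wiener measure on which $L(x_0,\theta_0,w)>0$ and $\partial_\theta\Phi(x_0,\theta_0,w)$ is onto.

For each $w\in\Omega'$, the inverse function theorem gives an $\veps>0$ with the following property. Whenever $|x-x_0|<\veps$, the image of $L(x,\theta,w)\,\d\theta$ under $\Phi(x,\cdot,w)$ dominates $\veps$ times Lebesgue measure on the ball of radius $\veps$ around $\Phi(x_0,\theta_0,w)$. After shrinking $\Omega'$, the same $\veps$ works for all $w\in\Omega'$. Integrating over $w$, we find that the measures $\delta_zP_T$ have a common nonzero lower bound for $z$ in a neighborhood $U$ of $(x_0,i_0)$.

Since $\nu(U)>0$, \eqref{erg} gives $\inf_{V(z)\le R}P_t(z,U)>0$ for each $R$ and all large $t$. So each sublevel set of $V$ is a small set at all large times. Together with (A3), this is the hypothesis of Harris' theorem \cite{HM11}, which gives (c). Clearly (c) implies (a).
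\end{proof}

\section{Switching with a stable environment}

Contraction is a priori stronger than exponential convergence to equilibrium. The Wasserstein criteria of \cite{BLMZ1,CH,Sh} all require at least one contracting environment. We now show that the two properties coincide under an assumption of a similar nature.
\begin{itemize}
\item[(A4)] For some $i\in\S$, the set $\Gamma$ contains an asymptotically stable equilibrium $o$ of $F_0^i$.
\end{itemize}
If the equilibrium attracts every point, it lies in $\Gamma$ automatically. This is the case, for example, if in one environment $\sigma$ is constant and $\langle x-y,b(x,i)-b(y,i)\rangle\le-c|x-y|^2$.

\begin{thm}\label{stable}
Assume (A1)--(A4), and let $\nu\in\MG$. Then $\lp(\nu)<0$ if and only if there are $c>0$ and a locally bounded function $C(z)$ such that
\begin{equation}\label{ee}
W_\dd(\delta_zP_t,\nu)\le C(z)e^{-ct},\qquad z\in\X,\ t\ge0 .
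\end{equation}
The same holds for the distances $W_{\tilde\rho}$ of Remark \ref{unb}.
\end{thm}

In particular, convergence is never exponential in the critical case $\lp=0$. The proof rests on the fact that, under (A4), a displacement transverse to $E$ takes a point away from $\Gamma$.

\begin{lem}\label{flat}
Assume (A4), and let $K\subset\Gamma$ be compact. There are $c_K,C_K>0$ such that
\[
\dist(x+\xi,\Gamma)\ge c_K|\Pi(x)\xi|-C_K|\xi|^2,\qquad x\in K,\ |\xi|\le c_K .
\]
\end{lem}

\begin{proof}
Let $F=F_0^i$ be the field in (A4). For a control with flow $g_s$ and current field $G$, we have $G-F\in\Y$. So, by Lemma \ref{geom}(a),
\[
\frac{\d}{\d s}g_s^*F(o)=g_s^*[G-F,F](o)\in E(o).
\]
As $F(o)=0$, it follows that $F(go)\in E(go)$ for all $g\in\G$. By density and continuity, $F(y)\in E(y)$ for all $y\in\Gamma$.

Take $\Psi$ from Lemma \ref{plaque} at the point $o$, and put $o'=\Psi(o,0)$. For $y\in\R^d$ near $o$, the implicit function theorem gives a smooth $\theta(y)$, with $\theta(o)=0$, such that
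\[
\pi(y):=\Psi(y,\theta(y))-o'\in E(o')^\perp .
\]
If $y\in\Gamma$, then $D\pi(y)$ is $\partial_y\Psi$ followed by the projection onto $E(o')^\perp$ along $E(\Psi(y,\theta(y)))$. Thus $\ker D\pi(y)=E(y)$.

Let $y\in\Gamma$ be close to $o$. The curve $e^{tF}y$ stays in $\Gamma$ and near $o$, is tangent to $E$, and tends to $o$. So $\pi$ is constant along it, and $\pi(y)=\pi(o)=0$.

Now let $x_0\in\Gamma$, and choose $g\in\G$ with $gx_0$ close to $o$. Near $x_0$, the smooth map $\pi_0=\pi\circ g$ vanishes on $\Gamma$ and satisfies $\ker D\pi_0=E$ on $\Gamma$. For $x\in\Gamma$ near $x_0$ and small $\xi$, we get
\[
C\dist(x+\xi,\Gamma)\ge|\pi_0(x+\xi)|\ge c|\Pi(x)\xi|-C|\xi|^2 .
\]
A finite cover of $K$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
If $\lp(\nu)<0$, apply Theorem \ref{main} and Remark \ref{unb}. For the converse it suffices to treat $W_\dd$, because $\tilde\rho\ge c\,\dd$. Assume \eqref{ee}. Then $\nu$ is the only invariant measure of each $P_T$, so it is ergodic for each $P_T$. Suppose that $\lp(\nu)\ge0$. Choose $\delta>0$ with $13\delta<c$, and apply Proposition \ref{coup} with $\lambda=\lp(\nu)+\delta>0$.

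Let $N$ be large, and put $t=NT$ and $\veps=e^{-(\lambda+11\delta)t}$. Iterate the coupling $N$ times, starting from $Z_0$ with law $\nu$ and from $Z_0'=(X_0+\veps v,\La_0)$, where $v$ is a vector of the standard basis. Let $(Z_n,Z_n')$ be the state after $n$ steps, let $M_n$ be the matrix of step $n$, and put $\xi_n=X_n'-X_n$. The law of $(Z_n,M_n)_n$ does not depend on $\veps$ or $v$, and this sequence is stationary and ergodic.

By (iv) and Birkhoff's theorem, with probability tending to $1$ as $N\to\infty$,
\begin{equation}\label{up}
\|M_n\cdots M_{p+1}\|\le e^{\lambda(n-p)T+\delta t}\qquad\text{for all }0\le p\le n\le N .
\end{equation}
By (ii), $\Pi(X_N)M_N\cdots M_1$ has the law of $J_t^\perp$ under $\p_\nu$. So by Kingman's theorem we can choose $v$, depending on $N$, such that with probability at least $1/(2d)$,
\begin{equation}\label{down}
|\Pi(X_N)M_N\cdots M_1\xi_0|\ge\veps e^{(\lambda-2\delta)t}=e^{-13\delta t}.
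\end{equation}
Call step $n$ \emph{bad} if $\La'_{n-1}=\La_{n-1}$ and $|\xi_{n-1}|\le2e^{-10\delta t}$, but the event in (iii) fails. The probability that some step is bad is at most $CNe^{-5\delta t}$, which tends to $0$.

Suppose that \eqref{up} holds and that no step is bad. We show by induction on $n\le N$ that $\La_n'=\La_n$ and
\begin{equation}\label{ind}
|\xi_n-M_n\cdots M_1\xi_0|\le3N\veps e^{\lambda nT-3\delta t},\qquad|\xi_n|\le2\veps e^{\lambda nT+\delta t}\le2e^{-10\delta t}.
\end{equation}
For large $N$, the second bound follows from the first and \eqref{up}. If the claim holds before time $n$, then (iii) gives $\La'_n=\La_n$ and
\[
|\xi_n-M_n\cdots M_1\xi_0|\le\sum_{p=1}^ne^{\lambda(n-p)T+\delta t}|\xi_{p-1}|^{3/2}
\le N\cdot2\veps e^{\lambda nT+2\delta t}\cdot\sqrt2\,e^{-5\delta t}.
\]
This proves \eqref{ind}. If \eqref{down} also holds, we obtain
\[
|\Pi(X_N)\xi_N|\ge e^{-13\delta t}-3Ne^{-14\delta t},\qquad|\xi_N|^2\le4e^{-20\delta t}.
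\]
Fix a compact set $K\subset\Gamma\times\S$ with $\nu(K)\ge1-1/(16d)$. For large $N$, with probability at least $1/(4d)$, all the events above occur and $Z_0,Z_N\in K$. Lemma \ref{flat} then gives a constant $c'>0$, independent of $N$, such that
\[
\E\big[1\wedge\dist(X_N',\Gamma);\ Z_0\in K\big]\ge c'e^{-13\delta t}.
\]
On the other hand, given $Z_0$, the law of $Z_N'$ is $\delta_{Z_0'}P_t$. The function $1\wedge\dist(\cdot,\Gamma)$ is $1$-Lipschitz for $\dd$ and has $\nu$-integral zero. So \eqref{ee} bounds the same expectation by $Ce^{-ct}$. Since $13\delta<c$, this is a contradiction for large $N$.
\end{proof}

In the first example the averaged condition of \cite{CH,Sh} becomes necessary and sufficient, once it is applied in the transverse direction only.

\begin{exam}
Let $\S=\{1,2,\dots\}$ and $d=2$, and consider
\[
\d X_t^1=f(X_t,\La_t)\,\d t+\d B_t,\qquad\d X^2_t=X_t^2\,h(X_t,\La_t)\,\d t .
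\]
Assume (A1)--(A3), and let the drift in environment $1$ be $-x$. Suppose that on the axis $x_2=0$ we have $h(x,i)=\beta_i$, and that the rates are constant there, with stationary law $(\mu_i)$. Off the axis the rates may depend on $x$.

The axis is invariant and the origin is accessible. So $\Gamma=\R\times\{0\}$, the bundle $E$ is horizontal on $\Gamma$, and $\|J_t^\perp\|=\exp\int_0^t\beta_{\La_s}\d s$. By Theorem \ref{stable}, the process is exponentially ergodic in $W_\dd$ if and only if
\[
\sum_i\mu_i\beta_i<0 .
\]
The function $f$ and the values of $h$ off the axis play no role in this condition, however strongly they expand distances.
\end{exam}

In the second example the process contracts although it is neither hypoelliptic nor contracting on average.

\begin{exam}
Let $\Sigma$ be a compact quotient of $SL_2(\R)$ by a lattice, embedded in some $\R^d$. Let $G$ generate the geodesic flow, and let $U,U^-$ be the horocycle fields, which this flow multiplies by $e^t$ and $e^{-t}$. Extend $G$ and $U$ to compactly supported fields on $\R^d$. Let $Y$ be a smooth field that equals $-x$ outside a compact set and $-\frac12\nabla\dist(x,\Sigma)^2$ near $\Sigma$. Take four environments with drifts
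\[
G+RY,\qquad-G+RY,\qquad U+RY,\qquad-U+RY,
\]
where $R$ is large. Take $\sigma=\chi I$, where $\chi$ is smooth, positive off $\Sigma$, equal to $\dist(x,\Sigma)^2$ near $\Sigma$, and equal to $1$ far away. The rates may be any that satisfy (A2). Then (A3) holds with $V=1+|x|^2$.

The manifold $\Sigma$ is invariant and can be approached from every point. The horocycle flow on it is minimal \cite{Hed}. Hence $\Gamma=\Sigma$. Since $G$ and $U$ span a Lie subalgebra, $E=\spn(G,U)$ on $\Sigma$. On $T\Sigma/E$ the four environments act with rates $-1,1,0,0$. The directions normal to $\Sigma$ contract at a rate at least $R-C$. Therefore
\[
\lp(\nu)=\nu_2-\nu_1,\qquad\text{where }\nu_i=\nu(\Sigma\times\{i\}).
\]
By Theorem \ref{main}, contraction holds exactly when $\nu_1>\nu_2$ for some $\nu\in\MG$. In that case the direction $U$ has the positive Lyapunov exponent $\nu_1-\nu_2$. Moreover, every environment acts on $\Sigma$ as a deterministic volume-preserving flow, and convergence in total variation fails by Theorem \ref{tv}.
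\end{exam}

\begin{rem}
We do not expect Theorem \ref{stable} to hold without an assumption such as (A4). On $\Sigma$ itself, the diffusion $\d X=G\,\d t+U\circ\d B$ has $E=\R U$ and transverse exponent $0$. Its law at time $t$ is a weighted horocycle pushed forward by the geodesic flow, and such measures equidistribute exponentially fast \cite{KM}. This is why Theorem \ref{main} is stated in terms of contraction.
\end{rem}

\end{document}
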